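\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\newtheorem{alphaassumption}[alphatheorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\im{im}
\newcommand\chern{\mathrm{c}}
\newcommand\tangent{\mathrm{T}}
\newcommand\cF{\mathcal{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\fs{\mathfrak{s}}
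\newcommand\kronecker[2]{\mathrm{M}^{#1}_{#2}}

\title{On tangent bundles of Kronecker moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that the tangent bundle of every fine Kronecker moduli space is slope stable.
  More precisely, if the moduli space has dimension $n$ and index $m$,
  then every subsheaf of smaller rank has slope at most $m/(n+1)$,
  a bound which is attained on projective space.
  It follows that the canonical extension of the tangent bundle is semistable,
  and that the Miyaoka--Yau inequality holds in the Chow ring.
  The proof combines restriction to lines in a Grassmannian
  with a transversality result for orbits of the projective linear group.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{BF} Belmans and Franzen used a 4-term sequence for the tangent bundle of a quiver moduli space
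to determine its Todd class, and computed invariants of Kronecker moduli.
These varieties go back to Drezet \cite{Dre87,Dre88}.
They form a three-parameter series of Fano varieties of Picard rank~1 which contains the Grassmannians.
For such a Fano variety there are two basic questions about the tangent bundle itself:
\begin{itemize}
  \item is it slope stable?
  \item do its Chern classes satisfy the Miyaoka--Yau inequality?
\end{itemize}
Stability was long conjectured for all Fano manifolds of Picard rank~1,
until Kanemitsu found counterexamples \cite{Kan}.
We answer both questions affirmatively for all fine Kronecker moduli.

\paragraph{Setup}
We work over an algebraically closed field $k$ of characteristic zero.
Write $\kronecker{m}{(d,e)}$ for the moduli space of semistable representations
of dimension vector $(d,e)$ of the quiver with two vertices and $m$ parallel arrows.

\begin{alphaassumption}
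  \label{assumption:standing}
  We have $m\geq3$ and $\gcd(d,e)=1$, and $X=\kronecker{m}{(d,e)}$ has positive dimension.
\end{alphaassumption}

Then $X$ is smooth and projective of dimension $n=mde-d^2-e^2+1$.
Its Picard group is generated by an ample class $H$, and $\chern_1(X)=mH$;
see \cite{Dre88} and \cite[Corollary~5.2]{FRS}.
A non-zero torsion-free sheaf $\cF$ with $\chern_1(\cF)=iH$ has slope $\mu(\cF)=i/\rk\cF$,
so that $\mu(\tangent_X)=m/n$.

\begin{alphatheorem}
  \label{theorem:stability}
  Under Assumption~\ref{assumption:standing},
  every subsheaf $\cF\subset\tangent_X$ with $0<\rk\cF<n$ satisfies
  \[
    \mu(\cF)\leq\frac{m}{n+1}.
  \]
  In particular $\tangent_X$ is slope stable.
\end{alphatheorem}

Equality holds for $\cO(1)\subset\tangent_{\mathbb{P}^n}$.
For each fixed $(d,e)$ the bound is asymptotically sharp as $m$ grows, see Example~\ref{example:sharp}.
The theorem is proved in Section~\ref{subsection:proof}.

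The gap between $m/(n+1)$ and $m/n$ is what is needed to treat the \emph{canonical extension}
\begin{equation}
  \label{equation:canonical-extension}
  0\to\cO_X\to\mathcal{V}\to\tangent_X\to0,
\end{equation}
defined by the class $\chern_1(X)\in\mathrm{H}^1(X,\Omega_X^1)$.

\begin{alphatheorem}
  \label{theorem:miyaoka-yau}
  Under Assumption~\ref{assumption:standing} the bundle $\mathcal{V}$ is slope semistable, and
  \[
    2(n+1)\,\chern_2(X)\cdot H^{n-2}\geq n\,\chern_1(X)^2\cdot H^{n-2}.
  \]
\end{alphatheorem}

We deduce this from Theorem~\ref{theorem:stability} in Section~\ref{subsection:canonical-extension}.
By Tian \cite{Tia}, semistability of $\mathcal{V}$ is necessary for the existence of a K\"ahler--Einstein metric.
We do not prove that Kronecker moduli carry such metrics.

\paragraph{On earlier work}
Stability of the tangent bundle is classical for Grassmannians \cite{Ram}.
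Peternell--Wi\'sniewski \cite{PW} and Hwang \cite{Hwa98} obtained it for Fano manifolds of Picard rank~1
which have small dimension or large index.
Of the Kronecker moduli which are not Grassmannians,
these results reach only the 6-fold $\kronecker{3}{(2,3)}$, for which \cite{Hwa98} gives semistability.

Closest to our approach is Hwang's theorem on moduli of rank~2 bundles on a curve \cite{Hwa00};
for higher rank see the preprint \cite{Iye}.
We take from \cite{Hwa98,Hwa00} the idea of bounding the degree of a subsheaf
by its intersection with the positive part of the tangent bundle along a rational curve.
Our curves are the quiver analogues of the Hecke curves used in \cite{Hwa00}.

\paragraph{On the method}
We write $X$ as a quotient of an open subset of $\Gr(d,me)$ by $\PGL_e$.
A tangent space of $X$ is then a space of matrices modulo $\mathfrak{sl}_e$.
A subsheaf of large degree has a large intersection with the span of a general row and a general column.
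We bound its rank from below by adding up many rows and columns.
Proposition~\ref{proposition:transversality} determines how much is lost on dividing by $\mathfrak{sl}_e$,
and what remains is a problem about lattice points near a hyperbola.
This settles all cases except $\kronecker{3}{(2,3)}$ and some with $m>de$.
In those cases $\PGL_m$ has an open orbit, and we use the isotropy representation.

\section{Kronecker moduli and their tangent bundle}

Let $V$ and $W$ be vector spaces of dimensions $d$ and $e$.
A representation is a linear map $V\to W^m=W\otimes k^m$.
It is semistable if and only if it is injective and
\begin{equation}
  \label{equation:semistability}
  \dim(V\cap K^m)\leq\frac{d}{e}\dim K\qquad\text{for all subspaces }K\subset W.
\end{equation}
We use the following facts from \cite{Dre87}, which do not require coprimality.

\begin{proposition}[Drezet]
  \label{proposition:drezet}
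  If $d^2+e^2<mde$, then semistable representations of dimension vector $(d,e)$ exist,
  and $\kronecker{m}{(d,e)}\cong\kronecker{m}{(e,d)}\cong\kronecker{m}{(me-d,e)}$.
\end{proposition}

Under Assumption~\ref{assumption:standing} we have $d^2+e^2<mde$, because $m^2-4$ is not a square.
Minimising $d+e$ by means of these isomorphisms, we assume from now on that
\begin{equation}
  \label{equation:fundamental-domain}
  e\leq d\leq me/2.
\end{equation}
We set $q=me-d$ and $N=e^2-1$, so that $d\leq q\leq(m-1)e$ and $n=dq-N$.

\subsection{Kronecker moduli as quotients of Grassmannians}

Let $G=\Gr(d,W^m)$, and let $G^\circ\subset G$ be the stable locus.
The quotient $\pi\colon G^\circ\to X$ is a principal $\PGL(W)$-bundle.
At a point $x\in G^\circ$, given by $V\subset W^m$ with quotient $Q$, we thus have
\[
  \tangent_xG=Q\otimes V^\vee,
  \qquad
  \tangent_{\pi(x)}X=(Q\otimes V^\vee)/\fs,
\]
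where $\fs=\mathfrak{sl}(W)$ is embedded by its action and has dimension $N$.

The complement of $G^\circ$ has codimension at least~2.
Indeed, a divisorial component would be defined by an $\SL(W)$-invariant section of an ample line bundle.
A power of this section would descend to a nowhere vanishing section of an ample line bundle on $X$, which is impossible.

We can therefore define the \emph{degree} of a coherent sheaf $\cF$ on $X$ by $\det\pi^*\cF\cong\cO_{G^\circ}(\deg\cF)$.
As $\deg\tangent_X=me$, a sheaf with $\chern_1(\cF)=iH$ has degree $ie$.

\subsection{Restriction to lines}
\label{subsection:lines}

Let $\cF\subset\tangent_X$ be a saturated subsheaf of rank $f<n$,
and let $\widetilde\cF\subset\tangent_{G^\circ}$ be the preimage of $\pi^*\cF$.
Its fibre at a general point $x$ is a subspace
\[
  \fs\subset\Phi\subsetneq Q\otimes V^\vee,\qquad\dim\Phi=f+N.
\]
For general $x$, and general $u\in Q$ and $\xi\in V^\vee$, define integers $\alpha,\beta\geq0$ by
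\[
  \alpha=\dim\bigl(\Phi\cap(Q\otimes\xi)\bigr),
  \qquad
  \alpha+\beta=\dim\bigl(\Phi\cap(Q\otimes\xi+u\otimes V^\vee)\bigr).
\]
Decomposable tensors span $Q\otimes V^\vee$, so $u\otimes\xi\notin\Phi$.
In particular $\alpha\leq q-1$, and clearly $\beta\leq d-1$.

\begin{lemma}
  \label{lemma:lines}
  We have $\deg\cF\leq\alpha+\beta$.
\end{lemma}

\begin{proof}
  Away from a subset of codimension at least~2 in $G$, the sheaf $\widetilde\cF$ is a subbundle of $\tangent_G$.
  A general line $\ell\subset G$ avoids this subset, as $G$ is homogeneous,
  and $\widetilde\cF|_\ell$ has degree $\deg\cF$.
  We have
  \[
    \tangent_G|_\ell\cong\cO(2)\oplus\cO(1)^{d+q-2}\oplus\cO^{(d-1)(q-1)}.
  \]
  Let $\tangent^+$ be the positive part.
  At a point where $\ell$ has tangent direction $u\otimes\xi$, its fibre is $Q\otimes\xi+u\otimes V^\vee$.
  So $\cF^+=\widetilde\cF|_\ell\cap\tangent^+$ has rank $\alpha+\beta$.
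  Since $u\otimes\xi\notin\Phi$, it embeds in $\tangent^+/\tangent_\ell\cong\cO(1)^{d+q-2}$,
  and has degree at most $\alpha+\beta$.
  The quotient $\widetilde\cF|_\ell/\cF^+$ embeds in a trivial bundle, and has degree at most~0.
\end{proof}

\section{Rows, columns and orbits}

In this section we bound $f$ from below in terms of $\alpha$ and $\beta$.

\subsection{A transversality statement}

The next proof is a dimension count of the kind used by Schofield for general representations \cite{Sch}.

\begin{proposition}
  \label{proposition:transversality}
  Let $c$ and $l$ be integers between $e/(m-1)$ and $(m-1)e$, with $c+l\leq me$ and $cl\leq N$.
  Let $V'\subset V''\subset W^m$ be a general flag, where $V'$ has dimension $c$ and $V''$ has codimension $l$.
  Then the natural map $\fs\to\Hom(V',W^m/V'')$ is surjective.
\end{proposition}

\begin{proof}
  Let $\Omega\subset\Gr(c,W^m)\times\Gr(l,(W^\vee)^m)$ be the open set of pairs $(V',U)$ of semistable subspaces.
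  It is non-empty by Proposition~\ref{proposition:drezet}.
  Consider
  \[
    Z=\{(V',U,g)\in\Omega\times\End(W)\mid gV'\perp U\}.
  \]
  Every fibre of $Z\to\Omega$ is a vector space of dimension at least $e^2-cl$.

  We stratify $Z$ by
  \[
    \epsilon=\dim\ker g,\qquad
    y=\dim\bigl(V'\cap(\ker g)^m\bigr),\qquad
    z=\dim\bigl(U\cap(\ker g^\vee)^m\bigr).
  \]
  The subspace $gV'\subset(\im g)^m$ has dimension $c-y$,
  and the image of $U$ in the dual of $(\im g)^m$ has dimension $l-z$.
  They are orthogonal, so on a non-empty stratum
  \[
    w=m(e-\epsilon)-(c-y)-(l-z)\geq0.
  \]
  Prescribing $\epsilon$ has codimension $\epsilon^2$ in $\End(W)$.
  For fixed $g$, prescribing $y$ and $z$ are Schubert conditions of codimensions $y(w+l-z)$ and $z(w+c-y)$.
  The two induced subspaces then vary freely in their Grassmannians, with fibres of constant dimension,
  so orthogonality has codimension $(c-y)(l-z)$.
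  Adding up, the stratum has codimension
  \[
    cl+\epsilon^2-yz+w(y+z)
  \]
  in $\Omega\times\End(W)$.
  By \eqref{equation:semistability} we have $yz\leq cl\epsilon^2/e^2$, and $cl<e^2$.
  So the codimension equals $cl$ if $\epsilon=0$, and exceeds $cl$ otherwise.

  It follows that the general fibre of $Z\to\Omega$ has dimension $e^2-cl$ and contains an invertible $g$.
  For the flag $gV'\subset U^\perp$ the map $\End(W)\to\Hom(gV',W^m/U^\perp)$ therefore has rank $cl$.
  It kills the identity, so it remains surjective on $\fs$.
  Surjectivity is an open condition on the irreducible flag variety.
\end{proof}

\subsection{Lower bounds for the rank}

We keep the notation of Section~\ref{subsection:lines}.

\begin{definition}
  A pair of integers $(c,l)$ is \emph{admissible} if
  \[
    \frac{e}{m-1}\leq c\leq d-1,\qquad
    \frac{e}{m-1}\leq l\leq q,\qquad
    cl\leq N<(c+1)(l+1).
  \]
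\end{definition}

\begin{lemma}
  \label{lemma:rank}
  We have
  \begin{equation}
    \label{equation:first-bound}
    f\geq(d-\beta)\alpha+q\beta-N.
  \end{equation}
  If $(c,l)$ is admissible and $c\geq\beta$, then
  \begin{equation}
    \label{equation:second-bound}
    f\geq(d-c)\alpha+(q-l)\beta-(N-cl).
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\beta\leq c\leq d-1$ and $0\leq l\leq q$.
  Choose, in this order, general vectors $\xi_1\in V^\vee$, then $u_1,\ldots,u_{q-l}\in Q$, then $\xi_2,\ldots,\xi_{d-c}\in V^\vee$.
  Let $A$ be the span of the $\xi_i$, let $B$ be the span of the $u_j$, and put $P=Q\otimes A+B\otimes V^\vee$.

  The space $\Phi\cap(Q\otimes A)$ has dimension at least $(d-c)\alpha$.
  For each $j$ the image of $\Phi\cap(Q\otimes\xi_1+u_j\otimes V^\vee)$ in $u_j\otimes(V^\vee/k\xi_1)$ has dimension $\beta$.
  As $\beta\leq c$ and the remaining $\xi_i$ were chosen last, this image injects into $u_j\otimes(V^\vee/A)$.
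  Hence
  \[
    \dim(\Phi\cap P)\geq(d-c)\alpha+(q-l)\beta.
  \]
  Now $f\geq\dim(\Phi\cap P)-\dim(\fs\cap P)$, and $(c,l)=(\beta,0)$ gives \eqref{equation:first-bound}.

  Let $V'\subset V$ be the annihilator of $A$, and let $V''\subset W^m$ be the preimage of $B$.
  Then $V'\subset V''$ is a general flag, and $(Q\otimes V^\vee)/P=\Hom(V',W^m/V'')$.
  If $(c,l)$ is admissible, then $\dim(\fs\cap P)=N-cl$ by Proposition~\ref{proposition:transversality},
  which gives \eqref{equation:second-bound}.
\end{proof}

When there are many arrows we need a different estimate.

\begin{lemma}
  \label{lemma:many-arrows}
  Let $e\geq2$, and let $s$ be an integer with $1\leq s\leq d-1$ and $sN\leq q$.
  Then $f\geq d\alpha-\alpha/s$.
\end{lemma}

\begin{proof}
  Write $\Phi\cap(Q\otimes\xi)=F_\xi\otimes\xi$, and let $V'=\ker\xi$.
  The $F_\xi$ form a vector bundle of rank $\alpha$ over an open subset of $V^\vee$.
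  Differentiating $u(\xi)\otimes\xi\in\Phi$ for a local section $u$ shows that
  \[
    F_\xi\otimes V^\vee\subset\Phi+Q\otimes\xi.
  \]
  So the restriction map $\Phi\to\Hom(V',Q)$, whose kernel has dimension $\alpha$,
  has an image containing both $\Hom(V',F_\xi)$ and the image of $\fs$.
  Writing $\fs'$ for the kernel of $\fs\to\Hom(V',Q/F_\xi)$, we obtain
  \[
    f+N\geq\alpha+(d-1)\alpha+N-\dim\fs'.
  \]

  We claim that for general $v_1,\ldots,v_s\in V'$ the map $\fs^s\to Q$, $(g_i)\mapsto\sum_ig_iv_i$, is injective.
  It sends $(\fs')^s$ to $F_\xi$, so the claim gives $s\dim\fs'\leq\alpha$ and proves the lemma.

  It is enough to find one choice of independent vectors $v_1,\ldots,v_s$ in one $V\in G$ for which the claim holds.
  The hypotheses give $me-se^2\geq d-s>0$.
  So we can write $k^m=(W^\vee)^s\oplus k^{m-se}$, and $W^m=\End(W)^s\oplus W^{m-se}$.
  Let $v_i$ be the identity in the $i$th copy of $\End(W)$,
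  and let $V$ be spanned by the $v_i$ and by $d-s$ independent vectors in $W^{m-se}$.
\end{proof}

\section{Slope inequalities}

We set
\[
  t=\frac{n+1}{me},\qquad
  c_0=d-t=\frac{d^2+N-1}{me},\qquad
  l_0=q-t=\frac{q^2+N-1}{me}.
\]
Theorem~\ref{theorem:stability} says that $\rk\cF\geq t\deg\cF$.
Note that
\begin{equation}
  \label{equation:hyperbola}
  c_0\leq l_0,\qquad c_0l_0=N-1+t^2.
\end{equation}
If $e\geq2$, then $d\geq e+1$ by coprimality, so $dq\geq(e+1)(me-e-1)$ by \eqref{equation:fundamental-domain}.
This gives
\begin{equation}
  \label{equation:t-bound}
  n\geq(m-2)e(e+1),\qquad t\geq\frac{(m-2)(e+1)}{m}+\frac{1}{me}.
\end{equation}
In particular $t\geq1$.
This also holds for $e=1$, where $t=(dq+1)/(d+q)$.

\subsection{Lattice points near a hyperbola}

To an admissible pair we attach the point
\[
  p(c,l)=\Bigl(c+\frac{N-cl}{e},\ l+\frac{N-cl}{e}\Bigr)\in\mathbb{Q}^2.
\]
Points of $\mathbb{Q}^2$ are compared coordinatewise.

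\begin{lemma}
  \label{lemma:lattice}
  Suppose that $e\geq2$, $l_0<N$ and $(m,d,e)\neq(3,3,2)$.
  Then some convex combination of points $p(c,l)$ with $(c,l)$ admissible is at most $(c_0,l_0)$.
\end{lemma}

\begin{proof}
  For $m=3$ and $e\leq7$ there are eight cases, which are settled in Table~\ref{table:small-cases}.
  So we assume that $m\geq4$ or $e\geq8$.
  Then $t>3/2$ by \eqref{equation:t-bound}, and $l_0\geq e$ by \eqref{equation:hyperbola}.

  If $c_0\geq e+1-1/e$, then $p(e,e-1)=(e+1-1/e,\,e-1/e)$ has the required property.
  Otherwise put
  \[
    \gamma=\frac{ec_0+1}{e+1}=c+\lambda,\qquad c\in\mathbb{Z},\quad0\leq\lambda<1.
  \]
  As $l_0<N$ we have $c_0>1$, so $1\leq c\leq e-1$.
  From $d\geq e+1$ we get $\gamma>2e/m$, so $c\geq\lfloor2e/m\rfloor$.
  We will prove
  \begin{equation}
    \label{equation:two-inequalities}
    \text{(I)}\quad cq\geq N,
    \qquad\qquad
    \text{(II)}\quad et^2\geq N+\frac{(e+1)N}{4c(c+1)}.
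  \end{equation}

  \emph{The inequalities imply the lemma.}
  For $i\in\{c,c+1\}$ put $l_i=\lfloor N/i\rfloor$.
  We have $i\leq e\leq d-1$, and $e-1\leq l_i\leq q$ by (I).
  Moreover $(m-1)c\geq e$, since otherwise $cq\leq(e-1)e<N$.
  So both pairs $(i,l_i)$ are admissible.
  As $N-il_i\leq i-1$ and $i\leq e$, we have
  \[
    p(i,l_i)\leq\Bigl(i+\frac{i-1}{e},\ \frac{N}{i}\Bigr).
  \]
  Take the combination with weights $1-\lambda$ and $\lambda$.
  Its first coordinate is at most $\gamma+(\gamma-1)/e=c_0$.
  Its second coordinate is at most
  \[
    \frac{N}{\gamma}\Bigl(1+\frac{\lambda(1-\lambda)}{c(c+1)}\Bigr)
    \leq\frac{N}{\gamma}\Bigl(1+\frac{1}{4c(c+1)}\Bigr).
  \]
  This is at most $l_0$ by (II), because $(e+1)\gamma l_0=e(N-1+t^2)+l_0\geq eN+et^2$.

  \emph{The case $c=1$.}
  Here $2e/m<\gamma<2$, so $m=e+j$ with $j\geq1$, and $d^2+N-1<(2e+1)m$.
  If $q<N$, then $d\geq je+2$, so
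  \[
    d^2+N-1\geq2e^2+4je+2>(2e+1)(e+j),
  \]
  a contradiction. This proves (I).
  Inequality (II) reads $8et^2\geq N(e+9)$.
  For $e=2$ it follows from $t>3/2$.
  For $e\geq3$ it follows from $t\geq e-1$, which holds by \eqref{equation:t-bound},
  since $8e(e-1)-(e+1)(e+9)=(7e+3)(e-3)$.

  \emph{Inequality (II) for $c\geq2$.}
  If $m\geq4$, then $t\geq(e+1)/2$, and it suffices that $6e(e+1)\geq(e-1)(e+25)$, which always holds.
  If $m=3$ and $e\geq8$, then $et^2\geq e(e+1)^2/9>N+e$.
  As $c\geq2(e-1)/3$, the last term of (II) is at most $9(e+1)^2/(16(e-1))\leq e$.

  \emph{Inequality (I) for $c\geq2$.}
  Put $Y=e(td-1)+q-N$.
  From $c_0q=N-1+td$ we get $(e+1)\gamma q=(e+1)N+Y$.
  As $\gamma<c+1$, it suffices to show that
  \[
    cY\geq(e+1)N=e^3+e^2-e-1.
  \]
  We estimate $Y$ using \eqref{equation:t-bound}, $d\geq e+1$ and $q\geq me/2$.
  \begin{itemize}
    \item If $m\geq5$, then $2Y-(e+1)N\geq(e^3-3e^2+26e+15)/5>0$.
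    \item If $m=4$, then $2Y\geq e^3+(7e+5)/2$.
      This suffices for $c\geq3$.
      If $c=2$, then $e\leq5$, and $2Y-(e+1)N\geq(9e+7)/2-e^2>0$.
    \item If $m=3$, then $Y\geq e^2(e-1)/3$.
      So $cY\geq2e^2(e-1)^2/9$, which is at least $(e+1)N$ for $e\geq8$.\qedhere
  \end{itemize}
\end{proof}

\begin{table}[ht]
  \centering
  \begin{tabular}{cccl}
    \toprule
    $(d,e)$ & $q$ & $(c_0,l_0)$ & convex combination \\
    \midrule
    $(4,3)$  & $5$  & $(23/9,32/9)$    & $\frac23p(2,4)+\frac13p(3,2)=(23/9,32/9)$ \\[2pt]
    $(5,4)$  & $7$  & $(13/4,21/4)$    & $p(3,5)=(3,5)$ \\[2pt]
    $(6,5)$  & $9$  & $(59/15,104/15)$ & $\frac34p(4,6)+\frac14p(3,8)=(15/4,13/2)$ \\[2pt]
    $(7,5)$  & $8$  & $(24/5,29/5)$    & $\frac34p(4,6)+\frac14p(6,4)=(9/2,11/2)$ \\[2pt]
    $(7,6)$  & $11$ & $(83/18,155/18)$ & $p(4,8)=(9/2,17/2)$ \\[2pt]
    $(8,7)$  & $13$ & $(37/7,72/7)$    & $\frac12p(4,12)+\frac12p(6,8)=(5,10)$ \\[2pt]
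    $(9,7)$  & $12$ & $(128/21,191/21)$ & $p(6,8)=(6,8)$ \\[2pt]
    $(10,7)$ & $11$ & $(7,8)$          & $p(6,8)=(6,8)$ \\
    \bottomrule
  \end{tabular}
  \caption{The cases $m=3$, $3\leq e\leq7$ of Lemma~\ref{lemma:lattice}}
  \label{table:small-cases}
\end{table}

\subsection{Subsheaves of the tangent bundle}
\label{subsection:proof}

Call a saturated subsheaf $\cF\subset\tangent_X$ of rank $f<n$ \emph{bad} if $f<t\deg\cF$.
Saturating does not decrease the degree, so Theorem~\ref{theorem:stability} says that there are no bad subsheaves.

\begin{proposition}
  \label{proposition:reduction}
  If $\cF$ is bad, then $2f<n$, and either $m>de$ or $(m,d,e)=(3,3,2)$.
  Moreover $e\geq2$.
\end{proposition}

\begin{proof}
  The degree of $\cF$ is a positive multiple of $e$, so Lemma~\ref{lemma:lines} gives
  \begin{equation}
    \label{equation:bad}
    \alpha+\beta\geq e,\qquad f<t(\alpha+\beta).
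  \end{equation}
  By \eqref{equation:first-bound} we get $\alpha c_0+\beta l_0-\alpha\beta<N$,
  which by \eqref{equation:hyperbola} means that
  \begin{equation}
    \label{equation:product}
    (c_0-\beta)(l_0-\alpha)>t^2-1\geq0.
  \end{equation}
  Both factors are at least $1-t$.
  If both were negative, their product would be at most $(t-1)^2\leq t^2-1$.
  Hence
  \begin{equation}
    \label{equation:box}
    \beta<c_0,\qquad\alpha<l_0,\qquad\alpha\beta\leq c_0l_0-(c_0-\beta)(l_0-\alpha)<N.
  \end{equation}
  In particular $N>0$, that is, $e\geq2$.

  \emph{Suppose that $l_0<N$.}
  We claim that every admissible pair satisfies
  \[
    \alpha(c_0-c)+\beta(l_0-l)-(N-cl)<0.
  \]
  For $c\geq\beta$ this follows from \eqref{equation:second-bound} and \eqref{equation:bad}.
  For $c<\beta$ we have $l\geq\alpha$, since otherwise $\alpha\beta\geq(c+1)(l+1)>N$.
  The left-hand side equals $(\alpha c_0+\beta l_0-\alpha\beta-N)+(c-\beta)(l-\alpha)$, so it is again negative.

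  As $\alpha+\beta\geq e$, the affine function $(y,z)\mapsto\alpha(c_0-y)+\beta(l_0-z)$ is therefore negative at every $p(c,l)$.
  It is non-negative at every point which is at most $(c_0,l_0)$.
  So Lemma~\ref{lemma:lattice} forces $(m,d,e)=(3,3,2)$.
  In that case $n=6$, $t=7/6$ and $c_0=l_0=11/6$.
  Thus $\alpha,\beta\leq1$ by \eqref{equation:box}, and $f\leq2$ by \eqref{equation:bad}.

  \emph{Suppose that $l_0\geq N$.}
  If $\beta\geq1$, then the product in \eqref{equation:product} is at most $(c_0-1)l_0\leq t^2-1$, which is impossible.
  So $\beta=0$, and \eqref{equation:product} gives $\alpha c_0<N$.

  Put $s=\min(d-1,\lfloor q/N\rfloor)$, which is at least 1 since $q>l_0$.
  By Lemma~\ref{lemma:many-arrows} and \eqref{equation:bad} we have $d\alpha-\alpha/s<t\alpha$, that is, $sc_0<1$.
  If $s=\lfloor q/N\rfloor$, then $d^2\geq N+d$ gives
  \[
    me=q+d\leq(s+1)N-1+d\leq s(d^2+N-1),
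  \]
  contradicting $sc_0<1$.
  So $s=d-1\geq e$, and $me>s(d^2+N-1)>ed^2$. In particular $m>de$.
  Finally, $d^2+N-1\geq2N+5$ and $n>N$ give
  \[
    f<t\alpha<\frac{tN}{c_0}=\frac{(n+1)N}{d^2+N-1}\leq\frac{n}{2}.\qedhere
  \]
\end{proof}

In the two remaining cases we use the action of $\PGL_m$ on $X$ through the space of arrows.

\begin{proof}[Proof of Theorem~\ref{theorem:stability}]
  Assume that a bad subsheaf exists.
  The function $h(\cF)=t\deg\cF-\rk\cF$ is additive in short exact sequences.
  On subsheaves of $\tangent_X$ of rank less than $n$ its values are discrete, and bounded above by Lemma~\ref{lemma:lines}.
  Among the subsheaves at which it attains its maximum, choose a saturated one $\cF$ of largest rank.
  Then $\cF$ is bad.

  Let $g\in\PGL_m$.
  By Proposition~\ref{proposition:reduction} the sheaf $\cF+g\cF$ has rank less than $n$.
  Since $h(\cF+g\cF)+h(\cF\cap g\cF)=2h(\cF)$, it also maximises $h$, so it has the same rank as $\cF$.
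  Hence $g\cF=\cF$.
  If $x\in X$ lies in an open orbit, then the fibre of $\cF$ at $x$
  is thus a non-zero proper subspace of $\tangent_xX$ which is invariant under the stabiliser.

  \emph{The case $(m,d,e)=(3,3,2)$.}
  Let $a_1,a_2,a_3$ be the standard basis of $k^3$, and let $w_1,w_2,w_3\in W$ be pairwise independent.
  The span $V$ of the $w_i\otimes a_i$ is stable, and defines a point $x\in X$.
  It is fixed by the diagonal torus.
  It is also fixed by the permutation matrices, because $\PGL(W)$ can permute the three lines $kw_i$ arbitrarily.

  The space $Q\otimes V^\vee$ has the six roots of $\mathfrak{sl}_3$ as weights, each once.
  Its zero weight space has dimension~3, and so equals $\fs$.
  Thus $\tangent_xX$ is a sum of six distinct weight spaces which are permuted transitively,
  and is an irreducible representation of the stabiliser.
  The map $\mathfrak{sl}_3\to\tangent_xX$ is non-zero, because $w_1\otimes a_2\notin V$.
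  It is therefore surjective, and the orbit of $x$ is open.
  This contradicts the existence of $\cF$.

  \emph{The case $m>de$.}
  Put $L=\Hom(V,W)$, and view a representation as a linear map $k^m\to L$.
  The surjective maps form a dense $\GL_m$-orbit.
  So the projection $k^m=L\oplus k^{m-de}\to L$ defines a point $x\in X$ with open orbit.
  This point is fixed by $\GL(V)\times\GL(W)\times\GL_{m-de}$, and
  \[
    \tangent_xX=T_1\oplus T_2,\qquad
    T_1=\frac{\End(L)}{\mathfrak{gl}(V)+\mathfrak{gl}(W)}\cong\mathfrak{sl}(V)\otimes\mathfrak{sl}(W),\qquad
    T_2=\Hom(k^{m-de},L).
  \]
  The two summands are irreducible and non-isomorphic, so the fibre of $\cF$ is one of them.

  The line bundles $(\det\cF)^{\otimes me}$ and $(\det\tangent_X)^{\otimes\deg\cF}$ are isomorphic,
  and equivariantly so because $\PGL_m$ has no non-trivial characters.
  The centre of $\GL_{m-de}$ acts trivially on $T_1$, and with non-zero weight on $\det T_2$.
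  Comparing weights at $x$, we find $\deg\cF=0$ if the fibre is $T_1$, and $\deg\cF=me$ if it is $T_2$.
  But $0<\deg\cF\leq\alpha+\beta\leq me-2$, a contradiction.
\end{proof}

\subsection{The canonical extension}
\label{subsection:canonical-extension}

\begin{proof}[Proof of Theorem~\ref{theorem:miyaoka-yau}]
  The bundle $\mathcal{V}$ has slope $m/(n+1)$.
  Let $\mathcal{G}\subset\mathcal{V}$ be saturated, with $0<\rk\mathcal{G}\leq n$.

  If $\mathcal{G}$ meets $\cO_X$, then it contains $\cO_X$,
  and $\mathcal{G}/\cO_X\subset\tangent_X$ has rank less than $n$.
  So $\mu(\mathcal{G})<m/(n+1)$ by Theorem~\ref{theorem:stability}.

  Otherwise $\mathcal{G}$ embeds in $\tangent_X$, and Theorem~\ref{theorem:stability} applies unless $\rk\mathcal{G}=n$.
  In that case $\chern_1(\mathcal{G})=iH$ with $i\leq m$.
  If $i=m$, then $\mathcal{G}\to\tangent_X$ is an isomorphism in codimension~1 between reflexive sheaves.
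  It is then an isomorphism and splits \eqref{equation:canonical-extension}, whose class is non-zero.
  So $\mu(\mathcal{G})\leq(m-1)/n\leq m/(n+1)$, where we use $n+1=tme\geq m$.

  Thus $\mathcal{V}$ is semistable.
  Bogomolov's inequality \cite[Theorem~7.3.1]{HL} states that $(2r\chern_2-(r-1)\chern_1^2)\cdot H^{n-2}\geq0$
  for a slope semistable bundle of rank $r$.
  We apply it to $\mathcal{V}$, which has rank $n+1$ and the Chern classes of $X$.
\end{proof}

\section{On examples and consequences}

Exterior powers of slope semistable bundles are slope semistable in characteristic zero \cite[\S3.2]{HL},
and a semistable bundle of negative slope has no sections.
Together with the theorem of Uhlenbeck--Yau \cite{UY}, this gives the following.

\begin{corollary}
  Under Assumption~\ref{assumption:standing} we have $\mathrm{H}^0(X,\Omega_X^j(sH))=0$ whenever $s<jm/n$.
  If $k=\mathbb{C}$, then $\tangent_X$ admits a Hermite--Einstein metric with respect to every K\"ahler form in the class $H$.
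\end{corollary}

By \cite[Th\'eor\`eme~2]{Dre87} the moduli spaces of height zero of semistable sheaves on $\mathbb{P}^2$ are Kronecker moduli.
Our results therefore apply to all of those which have positive dimension and a coprime associated dimension vector.

\begin{example}
  \label{example:sharp}
  Let $\mathcal{U}_1$ and $\mathcal{U}_2$ be the universal bundles on $X$.
  By the 4-term sequence of \cite{BF}, the bundle $\mathcal{U}_1^\vee\otimes\mathcal{U}_2$ has first Chern class $H$,
  and varying one arrow defines a morphism $\mathcal{U}_1^\vee\otimes\mathcal{U}_2\to\tangent_X$.
  It is generically injective as soon as the other $m-1$ arrows of a general representation form a stable representation.
  For large $m$ we thus obtain a subsheaf of slope $1/(de)$.
  The bound $m/(mde-d^2-e^2+2)$ of Theorem~\ref{theorem:stability} tends to this value as $m\to\infty$.
\end{example}

\begin{example}
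  For the 6-fold $\kronecker{3}{(2,3)}$ it is computed in \cite{BF} that $H^6=57$,
  and that the Hilbert series of $H$ is $(1+13z+29z^2+13z^3+z^4)/(1-z)^7$.
  The coefficient of $s^4$ in $\chi(\cO(sH))$ is thus $43/16$.
  By Hirzebruch--Riemann--Roch it equals $(\chern_1^2+\chern_2)\cdot H^4/288$.
  As $\chern_1^2\cdot H^4=513$, we find $\chern_2\cdot H^4=261$,
  and the inequality of Theorem~\ref{theorem:miyaoka-yau} reads $3654\geq3078$.
\end{example}

Theorems~\ref{theorem:stability} and~\ref{theorem:miyaoka-yau} suggest a question which we leave open:
is every fine Kronecker moduli space K-polystable?

\begin{thebibliography}{99}

\bibitem{BF}
P.~Belmans and H.~Franzen,
\emph{On Chow rings of quiver moduli},
arXiv:2307.01711.

\bibitem{Dre87}
J.-M.~Drezet,
\emph{Fibr\'es exceptionnels et vari\'et\'es de modules de faisceaux semi-stables sur $\mathbb{P}_2(\mathbb{C})$},
J. Reine Angew. Math. 380 (1987), 14--58.

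\bibitem{Dre88}
J.-M.~Drezet,
\emph{Cohomologie des vari\'et\'es de modules de hauteur nulle},
Math. Ann. 281 (1988), 43--85.

\bibitem{FRS}
H.~Franzen, M.~Reineke and S.~Sabatini,
\emph{Fano quiver moduli},
Canad. Math. Bull. 64 (2021), 984--1000.

\bibitem{HL}
D.~Huybrechts and M.~Lehn,
\emph{The geometry of moduli spaces of sheaves},
second edition, Cambridge University Press, 2010.

\bibitem{Hwa98}
J.-M.~Hwang,
\emph{Stability of tangent bundles of low dimensional Fano manifolds with Picard number 1},
Math. Ann. 312 (1998), 599--606.

\bibitem{Hwa00}
J.-M.~Hwang,
\emph{Tangent vectors to Hecke curves on the moduli space of rank 2 bundles over an algebraic curve},
Duke Math. J. 101 (2000), 179--187.

\bibitem{Iye}
J.~N.~Iyer,
\emph{Stability of tangent bundle on the moduli space of stable bundles on a curve},
preprint, 2014.

\bibitem{Kan}
A.~Kanemitsu,
\emph{Fano manifolds and stability of tangent bundles},
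J. Reine Angew. Math. 774 (2021), 163--183.

\bibitem{PW}
T.~Peternell and J.~Wi\'sniewski,
\emph{On stability of tangent bundles of Fano manifolds with $b_2=1$},
J. Algebraic Geom. 4 (1995), 363--384.

\bibitem{Ram}
S.~Ramanan,
\emph{Holomorphic vector bundles on homogeneous spaces},
Topology 5 (1966), 159--177.

\bibitem{Sch}
A.~Schofield,
\emph{General representations of quivers},
Proc. London Math. Soc. 65 (1992), 46--64.

\bibitem{Tia}
G.~Tian,
\emph{On stability of the tangent bundles of Fano varieties},
Internat. J. Math. 3 (1992), 401--413.

\bibitem{UY}
K.~Uhlenbeck and S.-T.~Yau,
\emph{On the existence of Hermitian--Yang--Mills connections in stable vector bundles},
Comm. Pure Appl. Math. 39 (1986), S257--S293.

\end{thebibliography}

\end{document}
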